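# Sharp no-contact criteria for a plate on a three-dimensional viscous fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscous incompressible fluid with velocity $u$ fills the gap between a rigid wall and an elastic plate of height $\eta$. Bukal, Kukavica, Li and Muha proved that a weak solution has no contact if $u\in H^1_tL^2_x$ and $\eta\in H^1_tH^1_x\cap L^\infty_tH^{10/3}_x$. We show that the single condition $\eta\in L^5_tH^3_x$ suffices, with or without damping. For loads in $L^1_tL^2_x+L^2_tH^{-1}_x$, we show that $\eta\in L^p_tH^r_x$ excludes contact exactly when $r\ge\max\{3,\frac52(1+\frac1p)\}$. For damped plates we prove the distance estimate with no additional regularity assumption. As a consequence, a Kelvin–Voigt plate with positive initial height in $H^3$ never touches the wall, however large the data.

## 1. Introduction

### 1.1. The problem

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $\Omega=\Omega(t)=\{(x,z):x\in\mathbb T^2,\ 0<z<\eta(x,t)\}$. Write $u=(u_h,u_3)$, where $u_h$ is the horizontal part. For constants $\nu,\gamma\ge0$ we consider

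$$
\begin{aligned}
&u_t+u\cdot\nabla u-\Delta u+\nabla\pi=f,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
&u|_{z=0}=0,\qquad u|_{z=\eta}=\eta_te_3,\\
&\eta_{tt}+\Delta^2\eta-\nu\Delta\eta_t+\gamma\Delta^2\eta_t=g+(\pi-\partial_zu_3+\nabla\eta\cdot\nabla_xu_3)|_{z=\eta}.
\end{aligned}\tag{1.1}
$$

The case $\gamma=0$ is the system of [1]. The case $\gamma>0$ is the Kelvin–Voigt plate, as in [6]. Unlabelled integrals are over $\mathbb T^2$, and $L^pX$ means $L^p(0,T;X)$. We assume

$$
f\in L^1L^2(\Omega),\qquad g=g_1+g_2,\quad g_1\in L^1L^2,\quad g_2\in L^2H^{-1}.\tag{1.2}
$$

These loads pair with the energy space $L^\infty L^2\cap L^2H^1$ for the velocity of a plate with $\nu>0$.

Consider a pair $(u,\eta)$ with $\eta\ge0$, $\operatorname{div}u=0$, the boundary values in (1.1), and

$$
\eta\in L^\infty H^2,\quad\eta_t\in L^\infty L^2,\quad u\in L^\infty L^2(\Omega),\quad\nabla u\in L^2L^2(\Omega).\tag{1.3}
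$$

Then $\eta$ is continuous on $\mathbb T^2\times[0,T]$. Put $m(t)=\min_x\eta(x,t)$. We always assume $m(0)>0$, and set $T_*=\sup\{t\le T:m>0\text{ on }[0,t]\}$. *Contact* means $m(T_*)=0$.

Call a function on $\mathbb T^2\times I$ *regular* if it lies in $W^{1,\infty}(I;C^k)$ for every $k$. The pair $(u,\eta)$ is a *weak solution* if, on every compact interval $I\subset[0,T_*)$,

$$
\frac d{dt}\Big(\int\eta_t\phi+\int_\Omega u\cdot\Phi\Big)=\int_\Omega\big(u\cdot\Phi_t+u\otimes u:\nabla\Phi-\nabla u:\nabla\Phi+f\cdot\Phi\big)+\langle g,\phi\rangle+\mathcal P(\phi)\tag{1.4}
$$

in the sense of distributions, where

$$
\mathcal P(\phi)=\int\big(\eta_t\phi_t-\Delta\eta\,\Delta\phi+\nu\eta_t\Delta\phi-\gamma\eta_t\Delta^2\phi\big).
$$

Here $\phi$ is any regular function, and $\Phi$ is any divergence-free field, Lipschitz in space and time, with $\Phi|_{z=0}=0$ and $\Phi|_{z=\eta}=\phi e_3$. The weak solutions of [1] are included, with $g_2=0$. We write $E$ for a bound on the norms in (1.2) and (1.3).

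### 1.2. Known results

In two dimensions, Grandmont and Hillairet [4] excluded contact for strong solutions with a damped beam, and Liu [5] recently did so without damping. Breit and Roy [7] gave a conditional result for compressible fluids. With Navier slip, contact can occur (Tawri and Ward [8]).

In three dimensions, the best result for large data known to us is the following.

**Theorem** (Bukal, Kukavica, Li, Muha [1]). *Let $\gamma=0$, $\nu\ge0$ and $f,g\in L^2L^2$. A weak solution has no contact if*

$$
u\in H^1(0,T;L^2(\Omega)),\qquad\eta\in H^1(0,T;H^1),\qquad\eta\in L^\infty(0,T;H^{10/3}).\tag{1.5}
$$

Its main step is the *distance estimate* $\sup_t\int\eta^{-1}<\infty$, also proved under (1.5). The same authors later excluded contact when the energy is small relative to the squared mean height [2], and proved decay estimates for small data [3].

### 1.3. New results

Our first theorem removes the first two conditions in (1.5) and lowers both exponents in the third.

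**Theorem 1.** *Let $\gamma=0$ and $\nu\ge0$. Suppose that a weak solution satisfies $\eta\in L^5(0,T;X)$, where either*

*(a) $X=H^3(\mathbb T^2)$, or*

*(b) $X=W^{2,\infty}(\mathbb T^2)$ and $g_2=0$.*

*Then $\eta\ge c>0$ on $\mathbb T^2\times[0,T]$. The constant $c$ depends only on $T,\nu,E,m(0)$ and the modulus $\omega(\tau)=\sup_{|I|\le\tau}\|\eta\|_{L^5(I;X)}$.*

If $\eta\in L^pX$ with $p>5$, that norm controls $\omega$. The next theorem shows that the exponents are optimal for the forces (1.2).

**Theorem 2.** *Let $\gamma=0$, $\nu\ge0$, $1\le p\le\infty$ and $r\ge0$. The condition $\eta\in L^p(0,T;H^r)$ excludes contact for all weak solutions if and only if*

$$
r\ge\max\Big\{3,\ \frac52\Big(1+\frac1p\Big)\Big\}.\tag{1.6}
$$

*When (1.6) fails, there is a counterexample that is smooth for $t<T$, has $\eta_t\in L^2H^1$ and bounded $f$, and has contact at time $T$. If $r\ge3$, one can take $g_2=0$. For each $p<5$ there is also such an example with $g_2=0$ and $\eta\in L^pW^{2,\infty}$.*

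The last theorem assumes only that $\nabla\eta_t\in L^2L^2$. If $\nu+\gamma>0$, this is part of the energy inequality, which bounds both $\|\nabla\eta_t\|_{L^2L^2}$ and $E$ in terms of the data.

**Theorem 3.** *Let $\nu,\gamma\ge0$, and let $(u,\eta)$ be a weak solution with $\nabla\eta_t\in L^2L^2$. If $\gamma>0$, let $\eta(0)\in H^3$. Then for all $t<T_*$,*

$$
\int\frac{dx}{\eta(x,t)}+\int_0^t\|\eta\|_{H^3}^2\,ds+\gamma\|\eta(t)\|_{H^3}^2\le C,\qquad m(t)\ge\exp\big(-C-C\|\eta(t)\|_{H^3}^2\big).\tag{1.7}
$$

*Here $C$ depends only on $T,\nu,\gamma,E,m(0)$, $\|\nabla\eta_t\|_{L^2L^2}$ and $\gamma\|\eta(0)\|_{H^3}^2$. Terms with the factor $\gamma$ are omitted if $\gamma=0$. In particular, **if $\gamma>0$, contact never occurs.***

To our knowledge this is the first unconditional no-contact theorem for large data in the three-dimensional fluid–plate problem.

The loads in the examples of Theorem 2 become singular at the contact time. We do not decide whether contact can occur when $\gamma=0$ and the forces vanish or lie in $L^2L^2$.

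### 1.4. Method

We use the lubrication test field of [4, 1], but with an arbitrary flux, and we estimate its errors using only the energy bounds on $u$. For Theorem 1 we replace $\int\eta^{-1}$ by $G=\int\eta^{-4}$ and mollify at a scale close to $G^{-1/4}$. With this choice, the fluid dissipation controls the plate inertia.

Negative powers of the height are classical entropies for thin films [9]. Liu [5] also handles the inertia by regularizing the test function, at the variable scale $\eta^{2/3}$, and uses the slope bound (3.2) below. For a beam, that bound follows from the energy. The associated $C^{1,1/2}$ threshold is known for rigid bodies [10, 11]. Producing a collision by prescribing the motion and computing the force goes back to Starovoitov [11].

## 2. The test identity

Put $d(t)=\|\nabla u\|_{L^2(\Omega)}$ and $J=\int_0^\eta u_h\,dz$. Constants in $\lesssim$ may depend on $T,\nu,\gamma,E$, but never on $m(t)$. Note that $\eta\lesssim1$.

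The domain $\Omega$ need not be Lipschitz, but this is harmless for $t<T_*$ (cf. [6]). If $v\in W^{1,q}(\Omega)$ with $q>1$, then $v(x,y\eta(x))\in W^{1,\tilde q}(\mathbb T^2\times(0,1))$ for $1\le\tilde q<q$. This defines the traces and gives $H^1(\Omega)\subset L^4(\Omega)$. It also gives the rule

$$
\nabla_x\int_0^\eta v\,dz=\int_0^\eta\nabla_xv\,dz+v|_{z=\eta}\nabla\eta,
$$

which justifies the integrations by parts below. This rule and the bound $|u(x,z)|^2\le z\int_0^\eta|\partial_zu|^2dz$ yield

$$
\eta_t+\operatorname{div}J=0,\qquad\|u/\eta\|_{L^2(\Omega)},\ \|\eta^{-1/2}\eta_t\|_2,\ \|\eta^{-3/2}J\|_2\ \le d.\tag{2.1}
$$

For $0<\sigma\le\frac14$, let $P=P_\sigma$ be convolution in $x$ with a standard nonnegative radial mollifier supported in $\{|x|\le\sigma\}$. If $\eta(x)\lesssim\eta(y)$ whenever $|x-y|\le\sigma$, then for fixed $\mu\in\mathbb R$ and $k\ge0$,

$$
P\eta\approx\eta,\qquad\|\eta^\mu\nabla^kPv\|_q\lesssim\sigma^{-k}\|\eta^\mu v\|_q\quad(1\le q\le\infty).\tag{2.2}
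$$

We also use the following form of the Brezis–Gallouet inequality [12]:

$$
\|\nabla^2Pv\|_\infty+\sigma^{-2}\|v-Pv\|_\infty\lesssim\sqrt{\log(1/\sigma)}\,\|v\|_{H^3}.\tag{2.3}
$$

Indeed, both Fourier multipliers are $O(\min\{|k|^2,\sigma^{-2}\})$, and $\sum_{k\ne0}|k|^{-6}\min\{|k|^4,\sigma^{-4}\}\lesssim\log(1/\sigma)$.

**Lemma 4.** *Let $I\subset[0,T_*)$ be a compact interval, let $V:\mathbb T^2\times I\to\mathbb R^2$ be regular, and let $\phi=\operatorname{div}V$. Set*

$$
W=|\nabla V|+\frac{|V|(1+|\nabla\eta|)}\eta,\qquad Q=|\nabla^2V|+\frac{|\nabla V||\nabla\eta|+|V||\nabla^2\eta|}\eta+\frac{|V||\nabla\eta|^2}{\eta^2},
$$

*and $Z=\|\phi\|_2+\|\eta^{1/2}W\|_2$. There is an absolutely continuous function $M$ on $I$ such that, almost everywhere, $|M|\lesssim Z$ and*

$$
\dot M=12\int\frac{J\cdot V}{\eta^3}+\mathcal P(\phi)+R,\qquad|R|\lesssim R_1+R_2+R_3+R_4,\tag{2.4}
$$

*where*

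$$
\begin{aligned}
R_1&=d\,\|\eta^{1/2}Q\|_2,\\
R_2&=d\,\|\eta^{-1/2}\eta_tV\|_2+\big(d+\|\eta^{-1/2}\eta_t\nabla\eta\|_2\big)\|\eta^{1/2}V_t\|_2,\\
R_3&=\int_\Omega|u||\nabla u|W,\\
R_4&=(\|f\|_2+\|g_1\|_2)Z+\|g_2\|_{H^{-1}}\|\nabla\phi\|_2 .
\end{aligned}
$$

*Proof.* Let $\chi(y)=3y^2-2y^3$ on $[0,1]$ and $\chi=1$ on $[1,\infty)$, so that $\chi\in C^{1,1}$. Define

$$
\Psi=V\chi(z/\eta),\qquad w=(-\partial_z\Psi,\operatorname{div}_x\Psi),\qquad M=\int\eta_t\phi+\int_\Omega u\cdot w.
$$

Since $|w|\lesssim W$, we have $|M|\lesssim Z$. We claim that

$$
\begin{aligned}
\dot M={}&\Big[\int_\Omega(\partial_zu_h-\nabla_xu_3)\cdot\Psi_t-\int\eta_t\nabla\eta\cdot V_t\Big]+\Big[\int\eta_t^2\phi-\int_\Omega(u\cdot\nabla u)\cdot w\Big]\\
&-\int_\Omega\nabla u:\nabla w+\int_\Omega f\cdot w+\langle g,\phi\rangle+\mathcal P(\phi).
\end{aligned}\tag{2.5}
$$

Since $\eta$ is bounded in $C^{1/2}$, the regular function $\eta^\varepsilon=P_\varepsilon\eta-C\varepsilon^{1/2}$ satisfies $\eta/2\le\eta^\varepsilon\le\eta$ on $I$, for suitable $C$ and small $\varepsilon$. Define $\Psi^\varepsilon,w^\varepsilon$ with $\eta^\varepsilon$ in place of $\eta$. Then $(\phi,w^\varepsilon)$ is admissible in (1.4), and $\Psi_t^\varepsilon=V_t$ at $z=\eta$. Integrating $u\cdot w_t^\varepsilon$ and $u\otimes u:\nabla w^\varepsilon$ by parts in space gives (2.5) for $\Psi^\varepsilon,w^\varepsilon$.

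For almost every $t$, we have $\eta^\varepsilon\to\eta$ in $H^2$ and $\eta^\varepsilon_t\to\eta_t$ in $L^2$. Also $\chi^{(k)}(z/\eta^\varepsilon)\to\chi^{(k)}(z/\eta)$ boundedly and pointwise in $\Omega$, for $k\le2$. Hence $w^\varepsilon\to w$ in $H^1(\Omega)\cap L^4(\Omega)$ and $\Psi_t^\varepsilon\to\Psi_t$ in $L^2(\Omega)$, with bounds uniform in $\varepsilon$ and $t\in I$. Dominated convergence gives (2.5) in distributions, with right side in $L^1(I)$. We take the absolutely continuous representative of $M$.

Since $|\Psi_t|\lesssim|V_t|+|V||\eta_t|/\eta$, the first bracket in (2.5) is $O(R_2)$. Since $\eta_t^2\le2\int_0^\eta|u||\partial_zu|\,dz$, the second is $O(R_3)$. The force terms are $O(R_4)$, because $\phi$ has mean zero.

For the viscous term, note that $\partial_zu_3\,\partial_zw_3=\operatorname{div}_xu_h\operatorname{div}_xw_h$ and that $u_h$ vanishes on both boundaries. Thus

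$$
-\int_\Omega\nabla u:\nabla w=\int_\Omega u_h\cdot\partial_z^2w_h+\int_\Omega u_h\cdot(\Delta_xw_h+\nabla_x\operatorname{div}_xw_h)-\int_\Omega\nabla_xu_3\cdot\nabla_xw_3 .
$$

In $\Omega$ we have $\partial_z^2w_h=12V/\eta^3$ and $\eta|\nabla_x^2w_h|+|\nabla_xw_3|\lesssim Q$. So the first integral equals $12\int\eta^{-3}J\cdot V$, and the other two are $O(R_1)$ by (2.1). ∎

## 3. Proof of Theorem 1

Set $N(t)=1+\|\eta(t)\|_X$ and

$$
A=d^2+N^5+\|f\|_2+\|g_1\|_2+\|g_2\|^2_{H^{-1}}\in L^1(0,T).
$$

In this section constants may also depend on $\|\eta\|_{L^5X}$.

### Step 1. A slope bound

Let $\eta^{(j)}$, $j\ge0$, be the Littlewood–Paley blocks of $\eta$. Put $y_j=2^j\|\eta^{(j)}\|_2$ in case (a), and $y_j=\|\eta^{(j)}\|_\infty$ in case (b). In both cases Bernstein's inequalities and (1.3) give

$$
\|\eta^{(j)}\|_\infty\lesssim y_j\lesssim4^{-j}\|\eta\|_X,\qquad|y_j(t)-y_j(t')|\lesssim2^j|t-t'|.
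$$

For $0<\theta\le1$, average over an interval in $[0,T]$ of length $\theta T2^{-5j/2}$ that contains $t$. This gives

$$
\epsilon_j:=\sup_t2^{3j/2}y_j(t)\lesssim\theta^{-1/5}\omega(T2^{-5j/2})+\theta .
$$

Hence

$$
\epsilon_j\lesssim1,\qquad\epsilon_j\to0\ \text{ at a rate controlled by }\omega.\tag{3.1}
$$

In particular $\eta(t)$ is bounded in $B^{3/2}_{\infty,\infty}=C^{1,1/2}$. So $0\le\eta(x)+\nabla\eta(x)\cdot y+C|y|^{3/2}$ for all $y\in\mathbb R^2$. Taking $y$ of length $\eta(x)^{2/3}$ and opposite to $\nabla\eta(x)$, we get

$$
|\nabla\eta|\lesssim\eta^{1/3}.\tag{3.2}
$$

Thus $\eta^{2/3}$ is Lipschitz in $x$, uniformly for $t<T_*$.

### Step 2. The test field

Let $G(t)=\int\eta^{-4}$. Fix $\Gamma\ge256$ and a compact interval $I\subset[0,T_*)$ on which $G\le\Gamma$. All constants below are independent of $\Gamma$ and $I$. Define

$$
\lambda=\begin{cases}\sqrt{\log\Gamma}&\text{in case (a)},\\1&\text{in case (b)},\end{cases}\qquad\sigma=(\lambda\Gamma)^{-1/4},\qquad\zeta=P_\sigma\eta,\qquad K=\lambda N.
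$$

By (3.2), $\eta\lesssim m$ on a disc of radius $cm^{2/3}$, so $\Gamma\gtrsim m^{-8/3}$. Therefore

$$
m^{-1}\lesssim\Gamma^{3/8},\qquad\sigma\lesssim m^{2/3},\qquad|\nabla\eta|\lesssim\eta/\sigma.\tag{3.3}
$$

Since $\eta^{2/3}$ is Lipschitz, it follows that $\eta(x)\approx\eta(y)$ for $|x-y|\le\sigma$. So (2.2) applies, and (2.1) gives

$$
\|\eta^{-3/2}\nabla^k\zeta_t\|_2\lesssim\sigma^{-k-1}d.\tag{3.4}
$$

By (2.3) in case (a), and by Taylor's formula in case (b),

$$
|\nabla^2\zeta|+\sigma^{-2}|\eta-\zeta|\lesssim K,\qquad|\nabla\zeta|^2\lesssim K\eta.\tag{3.5}
$$

The second bound is Glaeser's inequality. It follows from the first by minimizing over $y$ in $0\le\zeta+\nabla\zeta\cdot y+CK|y|^2$.

Moreover, $\eta\lesssim m$ on a disc of radius $c(m/K)^{1/2}$ centred at a minimum point of $\zeta$. Hence

$$
m^{-3}\lesssim K\Gamma.\tag{3.6}
$$

We apply Lemma 4 with

$$
V=PU,\qquad U=\zeta^{-3}\nabla\zeta .
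$$

By (2.2), (3.2) and (3.5),

$$
|\nabla^kV|\lesssim\sigma^{-k}\min\{\eta^{-8/3},K^{1/2}\eta^{-5/2}\}\quad(k=0,1,2),\qquad|\nabla U|\lesssim K\eta^{-3}.\tag{3.7}
$$

We will often use that $\|\eta^{-\mu}\|_2\le m^{2-\mu}\Gamma^{1/2}$ for $\mu\ge2$.

### Step 3. The main term

Let $G_\sigma=\int\zeta^{-4}$ and $v=\zeta^{-3}$. By (2.1), $\dot G_\sigma=20\int J\cdot P(vU)$. Thus

$$
12\int\frac{J\cdot V}{\eta^3}=\frac35\dot G_\sigma+12\int J\cdot\mathcal C,\qquad\mathcal C=(\eta^{-3}-Pv)V+\big(Pv\,PU-P(vU)\big).
$$

The mollifier is even. So at each point, with suprema over the disc of radius $\sigma$ around it,

$$
|v-Pv|\lesssim\sigma^2\sup|\nabla^2v|,\qquad|Pv\,PU-P(vU)|\lesssim\sigma^2\sup|\nabla v|\,\sup|\nabla U|.
$$

By (3.5), $|\eta^{-3}-v|+\sigma^2|\nabla^2v|\lesssim\sigma^2K\eta^{-4}$ and $|\nabla v|\lesssim K^{1/2}\eta^{-7/2}$. With (3.7) this gives $|\mathcal C|\lesssim\sigma^2K^{3/2}\eta^{-13/2}$. By (2.1) and (3.6),

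$$
\Big|\int J\cdot\mathcal C\Big|\lesssim d\,\sigma^2K^{3/2}m^{-3}\Gamma^{1/2}\lesssim\lambda^{-1/2}\Gamma\,dK^{5/2}=\lambda^2\Gamma\,dN^{5/2}\le\lambda^2\Gamma A.\tag{3.8}
$$

### Step 4. The plate terms

Since $P$ is self-adjoint and $U_t=\nabla(\zeta^{-3}\zeta_t)$,

$$
\mathcal P(\phi)=\int\zeta^{-3}\zeta_t\Delta\zeta_t+\int(\nabla\Delta\zeta-\nu\nabla\zeta_t)\cdot\nabla\operatorname{div}U .
$$

By (3.4), the first integral is $O(\sigma^{-4}d^2)=O(\lambda\Gamma d^2)$. Next, $\nabla\operatorname{div}U=\zeta^{-3}\nabla\Delta\zeta+S$, where

$$
|S|\lesssim\zeta^{-4}|\nabla\zeta||\nabla^2\zeta|+\zeta^{-5}|\nabla\zeta|^3\lesssim K^{3/2}\eta^{-7/2}.
$$

With (3.6) we obtain

$$
\|\eta^{3/2}S\|_2\lesssim K^{3/2}\Gamma^{1/2},\qquad\|S\|_2\lesssim K^2\Gamma.\tag{3.9}
$$

Put $D=\|\zeta^{-3/2}\nabla\Delta\zeta\|_2$. The bending term equals $D^2+\int\nabla\Delta\zeta\cdot S$. We bound the last integral as follows.

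- In case (a), its modulus is at most $CNK^2\Gamma=C\lambda^2\Gamma N^3$.
- In case (b), its modulus is at most $CDN^{3/2}\Gamma^{1/2}\le\frac12D^2+C\Gamma N^3$.

By (3.4) and (3.9), the damping term has modulus at most

$$
C\sigma^{-2}d\,(D+K^{3/2}\Gamma^{1/2})\le\tfrac12D^2+C\lambda\Gamma d^2+C\lambda^2\Gamma\,dN^{3/2}.
$$

Altogether,

$$
\mathcal P(\phi)\ge-C\lambda^2\Gamma A.\tag{3.10}
$$

### Step 5. The bound on $Z$

We claim that

$$
Z\le\vartheta(\Gamma)\Gamma,\tag{3.11}
$$

where $\vartheta\lesssim1$ and $\vartheta(\Gamma)\to0$ as $\Gamma\to\infty$, at a rate controlled by $\omega$.

By (3.7), $W\lesssim\eta^{-11/3}+\sigma^{-1}\eta^{-8/3}$. So (3.3) gives

$$
\|\eta^{1/2}W\|_2\lesssim(m^{-7/6}+\sigma^{-1}m^{-1/6})\Gamma^{1/2}\lesssim\Gamma^{15/16},\qquad\|\eta W\|_\infty\lesssim\Gamma.\tag{3.12}
$$

The identity $7\int\zeta^{-8}|\nabla\zeta|^4=\int\zeta^{-7}\operatorname{div}(|\nabla\zeta|^2\nabla\zeta)$ and the Cauchy–Schwarz inequality give $\|\zeta^{-4}|\nabla\zeta|^2\|_2\lesssim\|\zeta^{-3}\nabla^2\zeta\|_2$. Hence

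$$
\|\phi\|_2\le\|\operatorname{div}U\|_2\lesssim\sum_j\|\eta^{-3}\nabla^2P\eta^{(j)}\|_2 .
$$

Since $\|\eta^{-3}\|_2\lesssim\Gamma^{7/8}$, the $j$-th term is $O(\Gamma^{7/8}4^jy_j)$. It is also $O(\Gamma^{9/8}2^jy_j)$:

- In case (a), use $\|\eta^{-3}\|_\infty\lesssim\Gamma^{9/8}$ and $\|\nabla^2\eta^{(j)}\|_2\lesssim2^jy_j$.
- In case (b), use $\|\nabla^2P\eta^{(j)}\|_\infty\lesssim\sigma^{-1}2^jy_j$ and $\sigma^{-1}=\Gamma^{1/4}$.

Therefore

$$
\|\phi\|_2\lesssim\Gamma\sum_j\epsilon_j\min\{2^j\Gamma^{-1/4},\,2^{-j}\Gamma^{1/4}\}^{1/2}.
$$

Now (3.11) follows from (3.1) and (3.12).

### Step 6. The remainders

By (3.3) and (3.7), $\eta^{1/2}Q\lesssim K^{1/2}(\sigma^{-2}\eta^{-2}+\eta^{-3}|\nabla^2\eta|)$. With (3.6),

$$
R_1\lesssim dK^{1/2}(\lambda^{1/2}\Gamma+K\Gamma)\lesssim\lambda^2\Gamma A.
$$

By (2.2), (3.3) and (3.4),

$$
\|\eta^{1/2}V_t\|_2=\|\eta^{1/2}\nabla P(\zeta^{-3}\zeta_t)\|_2\lesssim\sigma^{-2}m^{-1}d\lesssim\Gamma d.
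$$

Also $|V|\lesssim\Gamma$ and $|\nabla\eta|\lesssim1$. So (2.1) gives $R_2\lesssim\Gamma d^2$. By (2.1) and (3.12), $R_3\lesssim\Gamma d^2$.

In case (a), (3.6) and (3.9) give $\|\nabla\phi\|_2\lesssim m^{-3}N+K^2\Gamma\lesssim\lambda^2\Gamma N^2$. In case (b), $g_2=0$. Together with (3.11), this shows $R_4\lesssim\lambda^2\Gamma A$. Thus

$$
|R|\lesssim\lambda^2\Gamma A.\tag{3.13}
$$

### Step 7. Conclusion

Insert (3.8), (3.10) and (3.13) into (2.4). Since $\lambda^2\le\log\Gamma$,

$$
\tfrac35\dot G_\sigma\le\dot M+C\,\Gamma\log\Gamma\;A\quad\text{on }I.
$$

By (2.2) and Jensen's inequality, $c_0G\le G_\sigma\le G$, with $c_0\in(0,1]$ independent of $\Gamma$. Integrating over $I=[t',t'']$ and using (3.11), we find

$$
c_0G(t'')-G(t')\le C\vartheta(\Gamma)\Gamma+C\,\Gamma\log\Gamma\int_{t'}^{t''}A\,dt.\tag{3.14}
$$

Let $B=2/c_0$. Choose $n_0$ so that $B^{n_0}>\max\{256,m(0)^{-4}\}$ and $C\vartheta(B^n)\le c_0/4$ for all $n\ge n_0$.

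Suppose that $G$ reaches the value $B^{n_1}$ before $T_*$, where $n_1>n_0$. For $n_0\le n\le n_1$, let $t_n$ be the first time at which $G=B^n$. Apply (3.14) on $[t_{n-1},t_n]$ with $\Gamma=B^n$. This gives $\int_{t_{n-1}}^{t_n}A\,dt\gtrsim1/n$, so

$$
\sum_{n=n_0+1}^{n_1}\frac1n\lesssim\int_0^TA\,dt.
$$

This bounds $n_1$, and hence bounds $G$ on $[0,T_*)$. By (3.3), $m\ge c>0$ there. By continuity, $T_*=T$ and $m\ge c$ on $[0,T]$. ∎

## 4. Proof of Theorem 2

### 4.1. Sufficiency

Assume (1.6). If $p\ge5$, then $\eta\in L^5H^3$. If $p<5$, we may lower $r$ so that $r=\frac52(1+\frac1p)>3$. Averaging over intervals of length $T2^{-5j/2}$, as in Step 1, gives

$$
\|\eta^{(j)}(t)\|_2\lesssim2^{-rj}2^{5j/(2p)}\|\eta\|_{L^pH^r}+2^{-5j/2}\le C2^{-5j/2}.
$$

Hence

$$
\|\eta(t)\|_{H^3}\le C\sum_j\min\{2^{j/2},\,2^{(3-r)j}\|\eta(t)\|_{H^r}\}\le C\|\eta(t)\|_{H^r}^{1/(2r-5)}=C\|\eta(t)\|_{H^r}^{p/5}.
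$$

So again $\eta\in L^5H^3$, and Theorem 1 applies.

### 4.2. A family of collapsing solutions

Fix $1<\alpha<2$ and $b>1/(1+\alpha)$, and put $a=\alpha b$. Then

$$
b<a<2b,\qquad a+b>1,\qquad\kappa:=\min\{2a-1,\,2a-2b\}>0.\tag{4.1}
$$

Let $T^b=\frac14$ and $s=T-t$.

**The height.** Choose a smooth positive radial function $H$ on $\mathbb R^2$ such that $H(\xi)=|\xi|^\alpha$ for $|\xi|\ge1$ and $\int_{\mathbb R^2}(H-|\xi|^\alpha)\,d\xi=0$. Set

$$
\eta(x,t)=s^aH(x/s^b)\qquad\text{for }|x|\le\tfrac13 .
$$

This equals $|x|^\alpha$ for $s^b\le|x|\le\frac13$. Extend it smoothly to the rest of $\mathbb T^2$ by a positive function independent of time. Then $\int\eta$ is constant, $\eta(0,t)\to0$ as $t\to T$, and

$$
|\nabla^k\eta|\le C_k(|x|+s^b)^{\alpha-k}.
$$

In particular $\eta$ is bounded in $W^{3,q}\subset H^{4-2/q}$ for $1<q<2/(3-\alpha)$. Using also interpolation between integer orders, we get

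$$
\eta\in L^\infty H^r\ \ (r<1+\alpha),\qquad\|\eta\|_{H^r}\lesssim s^{-b(r-1-\alpha)}\ \ (r\ge3),\qquad\|\eta\|_{W^{2,\infty}}\lesssim s^{-b(2-\alpha)}.\tag{4.2}
$$

**A scale of functions.** Let $\mathcal S^k$ consist of the finite sums of functions $s^{k'}F(x/s^b,z/s^a)$, where $k'\ge k$ and $F(\xi,y)$ is smooth on $\mathbb R^3$ and vanishes for $|\xi|\ge1$. Scalars are taken radial in $x$, and horizontal vector fields are taken to be radial fields.

Elements of $\mathcal S^k$ are $O(s^k)$ in $\Omega$ and are supported in $\{|x|\le s^b\}$. The index $k$ adds under products. The operators $\partial_t,\nabla_x,\partial_z$ lower it by $1,b,a$, respectively. Integration in $z$ and multiplication by $\eta$ raise it by $a$.

Given horizontal fields $F\in\mathcal S^k$ and $j=j(x,t)\in\mathcal S^{k+3a}$, we can solve

$$
-\partial_z^2v_h+\nabla q=F,\qquad v_h|_{z=0}=v_h|_{z=\eta}=0,\qquad\int_0^\eta v_h\,dz=j\tag{4.3}
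$$

with $v_h\in\mathcal S^{k+2a}$ and $q=q(x,t)\in\mathcal S^{k+b}$. To do so, first solve the Dirichlet problem with $q=0$. Then add $\frac12z(z-\eta)\nabla q$, whose flux is $-\eta^3\nabla q/12$. The flux condition prescribes $\nabla q$ as a radial field supported in $\{|x|\le s^b\}$. Such a field is the gradient of a radial function supported in the same disc.

Put $v_3=-\int_0^z\operatorname{div}_xv_h\,dz\in\mathcal S^{k+3a-b}$. Then $\operatorname{div}v=0$ and $v_3|_{z=\eta}=-\operatorname{div}j$.

**The fluid.** The function $\eta_t\in\mathcal S^{a-1}$ has mean zero. So the smooth radial solution of $\operatorname{div}j=-\eta_t$ lies in $\mathcal S^{a+b-1}$. Solve (4.3) with this $j$, with $F=0$ and with $k=k_0:=b-2a-1$. The pair $(u,\pi)=(v,q)$ satisfies $\operatorname{div}u=0$, the boundary conditions in (1.1), and

$$
u_h\in\mathcal S^{b-1},\qquad u_3\in\mathcal S^{a-1},\qquad\pi\in\mathcal S^{2b-2a-1}.\tag{4.4}
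$$

Say that the residual $f=u_t+u\cdot\nabla u-\Delta u+\nabla\pi$ has *order $k$* if $f_h\in\mathcal S^k$ and $f_3\in\mathcal S^{k+b-a}$. At present $f=u_t+u\cdot\nabla u-\Delta_xu-\partial_z^2u_3\,e_3$, which has order $k_0+\kappa$.

Suppose that $f$ has order $k\ge k_0$. Put $q_1=-\int_0^zf_3\,dz\in\mathcal S^{k+b}$, and solve (4.3) with $F=-f_h-\nabla_xq_1$ and $j=0$. Replace $(u,\pi)$ by $(u+v,\pi+q+q_1)$. This preserves incompressibility, the boundary conditions and (4.4). The new residual is

$$
v_t+u\cdot\nabla v+v\cdot\nabla(u+v)-\Delta_xv-\partial_z^2v_3\,e_3 .
$$

Its horizontal part lies in $\mathcal S^{k+2a-1}+\mathcal S^{k+2a-2b}$, and its vertical part lies in $\mathcal S^{k+a-b}$. So it has order $k+\kappa$. After finitely many steps, $f$ is bounded.

**The energy.** The field $u$ is supported in a part of $\Omega$ of volume $O(s^{a+2b})$. By (4.4),

$$
\|\eta_t\|_2\lesssim s^{a+b-1},\quad\|\nabla\eta_t\|_2^2\lesssim s^{2a-2},\quad\|u\|_2\lesssim s^{2b+a/2-1},\quad\|\nabla u\|_2^2\lesssim s^{4b-a-2}.
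$$

By (4.1) and (4.2), both (1.3) and $\eta_t\in L^2H^1$ hold as soon as

$$
4b-a>1.\tag{4.5}
$$

**The load.** Define $g$ by the plate equation in (1.1). Then $g=g^\flat+g^\sharp$, where

$$
g^\flat=\eta_{tt}-\nu\Delta\eta_t+(\partial_zu_3-\nabla\eta\cdot\nabla_xu_3)|_{z=\eta},\qquad g^\sharp=\Delta^2\eta-\pi|_{z=\eta}.
$$

We have $\|g^\flat\|_2\lesssim s^{a+b-2}+s^{a-b-1}+s^{b-1}$, so $g^\flat\in L^1L^2$ by (4.1). Moreover,

$$
\|\Delta^2\eta\|_2\lesssim s^{a-3b},\qquad\|\Delta^2\eta\|_{H^{-1}}\lesssim s^{a-2b},\qquad\|\pi|_{z=\eta}\|_{L^\ell}\lesssim s^{2b-2a-1+2b/\ell}.\tag{4.6}
$$

We now have a classical solution of (1.1) for $t<T$, with contact at time $T$. It is a weak solution provided that (4.5) holds and $g^\sharp\in L^1L^2+L^2H^{-1}$.

### 4.3. Choice of parameters

*The case $3\le r<\frac52(1+\frac1p)$.* Take $1<\alpha<\frac32$ and $\frac1{1+\alpha}<b<\frac1{3-\alpha}$. Then $3b>2a$ and $3b-a<1$. Hence $4b-a>a+b>1$, and (4.6) with $\ell=2$ gives $g^\sharp\in L^1L^2$. So we may take $g_2=0$.

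As $(\alpha,b)\to(\frac32,\frac25)$ within this range,

$$
pb(r-1-\alpha)\to p(2r-5)/5<1.
$$

By (4.2), $\eta\in L^pH^r$ for suitable $\alpha$ and $b$. When $r=3$ and $p<5$, the same choice gives $\eta\in L^pW^{2,\infty}$.

*The case $r<3$.* Take $\max\{\frac32,r-1\}<\alpha<2$ and $b=1/(6-3\alpha)$. Then $b>\frac23$ and $2b-a=\frac13$, so (4.5) holds.

By (4.6), $\|\Delta^2\eta\|_{H^{-1}}\lesssim s^{-1/3}$. The exponent for the pressure in (4.6) tends to $-\frac13$ as $\ell\downarrow1$, and $L^\ell(\mathbb T^2)\subset H^{-1}$ for $\ell>1$. Thus $g^\sharp\in L^2H^{-1}$. By (4.2), $\eta\in L^\infty H^r$. ∎

## 5. Proof of Theorem 3

Fix $t_1<T_*$ and let $I=[0,t_1]$. We apply Lemma 4 with

$$
\zeta=P_\sigma\eta,\qquad V=P_\sigma\nabla\zeta,
$$

and then let $\sigma\to0$.

The function $\eta$ is continuous and positive on $\mathbb T^2\times I$, and $\|\nabla(\eta-\zeta)\|_8\lesssim\sigma^{1/4}$. So for all small $\sigma$ we have, on $I$,

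$$
\eta(x)\le2\eta(y)\ \text{ for }|x-y|\le\sigma,\qquad\|\eta^{-1/2}\nabla(\eta-\zeta)\|_8\le1.\tag{5.1}
$$

By dominated convergence, $e_\sigma(t):=\|\eta^{-1/2}\nabla^2(\eta-\zeta)\|_2$ tends to $0$ in $L^4(I)$. The constants below do not depend on $t_1$ or $\sigma$. Put

$$
D=1+\|\nabla\Delta\zeta\|_2,\qquad\delta=1+d+\|\nabla\eta_t\|_2,\qquad\beta=\eta^{-1/2}(|\nabla\eta|+|V|).
$$

**Bounds on $\beta$.** For $q=2,4$, integration by parts gives

$$
\int\frac{(\partial_i\zeta)^{2q}}{\zeta^q}=\frac{2q-1}{q-1}\int\frac{(\partial_i\zeta)^{2q-2}}{\zeta^{q-1}}\,\partial_i^2\zeta .
$$

Hölder's inequality then yields $\|\zeta^{-1/2}\nabla\zeta\|_{2q}^2\lesssim\|\nabla^2\zeta\|_q$, an inequality of Lions and Villani [13]. Ladyzhenskaya's inequality gives $\|\nabla^2\zeta\|_4\lesssim D^{1/2}$. Using (2.2) and (5.1), we conclude that

$$
\|\beta\|_4+\|\nabla V\|_2\lesssim1,\qquad\|\beta^2\|_4+\|\nabla^2\zeta\|_4+\|\nabla V\|_4+\|V\|_\infty\lesssim D^{1/2}.\tag{5.2}
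$$

**The remainders.** We have $W\le|\nabla V|+\eta^{-1/2}\beta+\beta^2$. So (5.2) gives

$$
Z\lesssim1,\qquad R_4\lesssim\|f\|_2+\|g_1\|_2+\|g_2\|_{H^{-1}}D.
$$

Next,

$$
\eta^{1/2}Q\lesssim|\nabla^2V|+\beta\big(|\nabla V|+|\nabla^2\zeta|+\beta^2\big)+|V|\,\eta^{-1/2}|\nabla^2(\eta-\zeta)|.
$$

Hence $R_1\lesssim d(D+D^{1/2}e_\sigma)\lesssim\delta(D+e_\sigma^2)$.

Since $\|V_t\|_2\le\delta$ and $\|\eta_t\beta\|_2\le\|\eta_t\|_4\|\beta\|_4\lesssim\delta$, we have $R_2\lesssim\delta^2$.

To estimate $R_3$, let $k(x)=\int_0^\eta|u|^2dz$. Then $|\nabla k|\le2\int_0^\eta|u||\nabla u|\,dz+\eta_t^2|\nabla\eta|$. The embedding $W^{1,1}(\mathbb T^2)\subset L^2$ gives

$$
\|k\|_2\lesssim1+d+\|\eta_t\|_2\|\eta_t\|_4\|\nabla\eta\|_4\lesssim\delta .
$$

Since $W\lesssim\eta^{-1}+\beta^2+|\nabla V|$, (2.1) and (5.2) yield

$$
R_3\lesssim d^2+d\,\|k\|_2^{1/2}\big\|\beta^2+|\nabla V|\big\|_4\lesssim\delta^2+\delta^{3/2}D^{1/2}.
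$$

By Young's inequality,

$$
|R|\le\tfrac12\|\nabla\Delta\zeta\|_2^2+C\big(\delta^2+e_\sigma^4+\|f\|_2+\|g_1\|_2+\|g_2\|_{H^{-1}}^2\big).\tag{5.3}
$$

**The main terms.** Since $\phi=P\Delta\zeta$,

$$
\mathcal P(\phi)=-\|\nabla\zeta_t\|_2^2+\|\nabla\Delta\zeta\|_2^2+\frac12\frac d{dt}\big(\nu\|\Delta\zeta\|_2^2+\gamma\|\nabla\Delta\zeta\|_2^2\big).
$$

By (2.1), as $\sigma\to0$,

$$
12\int\frac{J\cdot V}{\eta^3}\to-6\int J\cdot\nabla\eta^{-2}=6\frac d{dt}\int\frac1\eta\qquad\text{in }L^1(I).
$$

Integrate (2.4) over $I$, use (5.3) and $|M|\lesssim1$, and let $\sigma\to0$. By lower semicontinuity,

$$
6\int\frac1{\eta(t_1)}+\frac12\int_0^{t_1}\|\nabla\Delta\eta\|_2^2\,dt+\frac\gamma2\|\nabla\Delta\eta(t_1)\|_2^2\le6\int\frac1{\eta(0)}+\frac\gamma2\|\nabla\Delta\eta(0)\|_2^2+C.
$$

This proves the first inequality in (1.7).

**The lower bound on the height.** Fix $t<T_*$. We may assume that $\eta(t)\in H^3$ and $m=m(t)\le\frac1{16}$, since otherwise the second inequality in (1.7) is trivial.

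Apply (2.3) with $\sigma=m^{1/2}$, and put $L=(1+\|\eta\|_{H^3})\sqrt{\log(1/m)}$. Then $|\nabla^2P\eta|\lesssim L$ and $|\eta-P\eta|\lesssim Lm$. If $x_0$ is a minimum point of $P\eta$, Taylor's formula gives $\eta(x)\lesssim L(m+|x-x_0|^2)$. Hence

$$
C\ge\int\frac1\eta\gtrsim\frac{\log(1/m)}L=\frac{\sqrt{\log(1/m)}}{1+\|\eta\|_{H^3}}.
$$

This is the second inequality in (1.7).

If $\gamma>0$, the two inequalities together bound $m$ from below by a positive constant on $[0,T_*)$. By continuity, there is no contact on $[0,T]$. ∎
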